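\documentclass[10pt]{elsarticle}

\usepackage{amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]%
{\noindent\setcounter{equation}{0}{\it #1. }}{\hfill$\Box$\vspace{2ex}}

\newcommand{\claim}[2]{\begin{equation}\label{#1}\parbox{0.85\textwidth}{#2}\end{equation}}
\newcommand{\bull}[2]{\langle #1;#2\rangle}
\newcommand{\PB}{$(P_6,\mbox{bull})$}

\begin{document}

\begin{frontmatter}
\title{Coloring $(P_6,\mbox{bull})$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a polynomial-time algorithm that computes the chromatic number,
and an optimal coloring, of any graph with no induced path on six
vertices and no induced bull.  We also prove that such graphs have
bounded clique-width, and are well-quasi-ordered, as soon as their
clique number is bounded.  It follows that for every fixed $k$ their
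list $k$-coloring problem can be solved in quadratic time, and that
only finitely many of them are $k$-vertex-critical.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A \emph{$k$-coloring} of a graph $G$ gives each vertex a color from
$\{1,\ldots,k\}$ so that adjacent vertices get different colors, and
the least $k$ for which this is possible is the \emph{chromatic number}
$\chi(G)$.  In the \emph{list $k$-coloring} problem each vertex must
take its color from a prescribed subset of $\{1,\ldots,k\}$.  A graph
is \emph{$k$-vertex-critical} if its chromatic number is $k$ and drops
whenever a vertex is deleted.

We write $P_\ell$, $C_\ell$ and $K_\ell$ for the path, the cycle and
the complete graph on $\ell$ vertices.  The \emph{bull} is a triangle
with two disjoint pendant edges.  A graph is \emph{$\cal F$-free} if it
has no induced subgraph in the family $\cal F$.  The results closest to
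ours are the following.
\begin{itemize}
\itemsep=0em
\item
For $P_5$-free graphs, $k$-coloring is polynomial for every fixed $k$
\cite{HKLSS}, but computing $\chi$ is NP-hard \cite{KKTW}.  Karthick,
Maffray and Pastor \cite{KMP} compute $\chi$ in polynomial time for
$(P_5,\mbox{bull})$-free graphs.
\item
Maffray and Pastor \cite{MP} showed that $4$-coloring is polynomial for
\PB-free graphs, and that so is $k$-coloring for every fixed $k$ if the
\emph{gem} (a $P_4$ plus a vertex adjacent to all of it) is excluded as
well.
\item
Chudnovsky, Spirkl and Zhong \cite{CSZ} extended the first of these
results to all $P_6$-free graphs.  In that class $5$-coloring
\cite{Huang} and list $4$-coloring \cite{GPS} are NP-complete.
\item
Ju, Jooken, Goedgebeur and Huang \cite{JJGH} proved that there are
finitely many $5$-vertex-critical \PB-free graphs, which answers a
question from \cite{MP}.  Belavadi and Ho\`ang \cite{BH} proved
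finiteness for every $k$ in the class of $(P_5,\mbox{bull})$-free
graphs.
\end{itemize}
To our knowledge, the complexity of $k$-coloring \PB-free graphs was
open for every $k\ge5$.  We solve the problem even when $k$ is part of
the input.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that, given a \PB-free graph $G$,
computes $\chi(G)$ and a $\chi(G)$-coloring of $G$.
\end{theorem}

With lists the number of colors has to be fixed, since otherwise the
problem is NP-complete already for $P_4$-free graphs \cite{JS}.  We
treat every fixed number of colors by means of a structural theorem,
whose terms are recalled in Section~\ref{sec:cw}.

\begin{theorem}\label{thm:cw}
For every $t$, the class of $(P_6,\mbox{bull},K_t)$-free graphs has
bounded clique-width and is labelled well-quasi-ordered.
\end{theorem}

\begin{theorem}\label{thm:list}
For every fixed $k$, list $k$-coloring can be solved in time $O(n^2)$
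on \PB-free graphs with $n$ vertices, and in this class it has only
finitely many negative instances that are minimal under vertex
deletion.  In particular there are finitely many $(k+1)$-vertex-critical
\PB-free graphs.
\end{theorem}

Section~\ref{sec:holes} contains lemmas on bull-free graphs.  In
Section~\ref{sec:nobuckle} we color the prime graphs that avoid a
certain seven-vertex configuration, the buckle; the main step is a
reduction to matching.  In Section~\ref{sec:buckle} we show how to
remove a buckle, which proves Theorem~\ref{thm:main}.
Section~\ref{sec:cw} uses only Section~\ref{sec:centers} and proves
Theorems~\ref{thm:cw} and~\ref{thm:list}.

\medskip

We now fix some notation.  We write $u\sim v$ when $u$ and $v$ are
adjacent, and $N[v]=N(v)\cup\{v\}$.  A set of vertices is identified
with the subgraph it induces.  The \emph{trace} of a vertex $v$ on a
set $F$ is $N_F(v)=N(v)\cap F$.  A vertex $v\notin F$ is
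\emph{complete} to $F$, or a \emph{center} of $F$, if its trace is $F$.
It is \emph{anticomplete} to $F$, or an \emph{anticenter}, if its trace
is empty.  In these two cases it is \emph{pure} to $F$, and otherwise
it is \emph{mixed} on $F$.  A set is \emph{anticonnected} if it is
connected in the complement $\overline G$, and its
\emph{anticomponents} are its components in $\overline G$.  A vertex
mixed on a connected (anticonnected) set is mixed on two adjacent
(non-adjacent) vertices of that set.

Induced paths are written as tuples.  The symbol $\bull{p,q,r,s}{t}$
stands for the bull formed by the induced path $(p,q,r,s)$ and a vertex
$t$ adjacent to $q$ and $r$ only.  The bull is self-complementary, so
every statement about bull-free graphs can also be applied in the
complement.

\subsection{Homogeneous sets and weights}

A set $M\subseteq V(G)$ is \emph{homogeneous} if no vertex is mixed on
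it, and it is \emph{proper} if $1<|M|<|V(G)|$.  A graph with no proper
homogeneous set is \emph{prime}.

Let $w$ give a non-negative integer weight to each vertex.  A
\emph{$k$-coloring of $(G,w)$} gives each vertex $v$ a set of $w(v)$
colors from $\{1,\ldots,k\}$, with disjoint sets on adjacent vertices.
The least such $k$ is $\chi(G,w)$; it is the chromatic number of the
graph obtained by substituting a clique of size $w(v)$ for each $v$.
Weights are written in unary, and vertices of weight $0$ are deleted.
As is well known, $\chi(G,w)$ does not change when a homogeneous set
$M$ is replaced by one of its vertices with weight $\chi(G[M],w)$, and
optimal colorings of the two smaller graphs combine into one of
$(G,w)$.

%%%%%%
\section{Centers and holes}\label{sec:holes}

\subsection{Centers}\label{sec:centers}

The arguments of this subsection are standard for bull-free graphs;
compare \cite{CS} and Section~2 of \cite{MP}.

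\begin{lemma}\label{lem:basic}
The following hold in every bull-free graph.
\begin{enumerate}[label=(\alph*)]
\itemsep=0em
\item
Let $F$ be connected and bipartite.  If $v\notin F$ has two adjacent
neighbors in $F$ and is adjacent to an anticenter of $F$, then $v$ is a
center of $F$.
\item
Let $uu'$ be an edge, $y$ an anticenter of $\{u,u'\}$ and $z$ a center
of $\{u,u',y\}$.  Then every vertex mixed on $\{u,u'\}$ is adjacent to
$y$ or to $z$.
\item
Let $F$ be anticonnected, $z$ a center of $F$, and $(u_0,\ldots,u_k)$
an induced path such that $u_0$ is mixed on $F$ and $u_1,\ldots,u_k$
are anticenters of $F$.  If $z\sim u_0$, then $z\sim u_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $y$ be the anticenter.  If $v$ is not a center, then $F$ has an
induced path $(u,u',u'')$ on which $v$ has trace $\{u,u'\}$, and
$\bull{y,v,u',u''}{u}$ is a bull.

(b) If $v$ is adjacent to $u$ and to none of $u',y,z$, then
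$\bull{v,u,z,y}{u'}$ is a bull.

(c) Choose non-adjacent $u_{-1},f\in F$ with $u_0\sim u_{-1}$ and
$u_0\not\sim f$.  By induction $z\sim u_i$ for each $i\ge1$, since
otherwise $\bull{u_i,u_{i-1},z,f}{u_{i-2}}$ is a bull.
\end{proof}

\begin{lemma}\label{lem:center}
In a prime bull-free graph $G$, let $F$ be an anticonnected set with
$|F|\ge2$ that has a center.  Then some center of $F$ is non-adjacent
to some vertex that is mixed on $F$.
\end{lemma}
\begin{proof}
Suppose not.  Let $Z$ be the set of centers, and let $U$ be the union
of the components of $G\setminus Z$ that meet $F$.  By
Lemma~\ref{lem:basic}(c), applied to shortest paths from the mixed
vertices, $Z$ is complete to $U$.  So $U$ is a proper homogeneous set.
\end{proof}

\subsection{Odd holes}

A \emph{hole} is an induced cycle of length at least $5$.  Let $H$ be a
hole with vertices $h_1,\ldots,h_\ell$ in this order, subscripts being
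modulo $\ell$.  A vertex outside $H$ is a \emph{leaf} if it has exactly
one neighbor in $H$, a \emph{star} if $\ell=5$ and it has exactly four,
and a \emph{double} of $h_i$ if its trace is $\{h_{i-1},h_i,h_{i+1}\}$.
Replacing $h_i$ by a double gives another hole.  We let ${\cal D}(H)$
be the family of holes obtained from $H$ by any number of such
replacements.

\begin{lemma}\label{lem:clean}
Let $H$ be a shortest odd hole in a prime bull-free graph, and assume
that no member of ${\cal D}(H)$ has a star.  Then the trace of every
vertex on $H$ is a stable set.  Moreover, two adjacent vertices with a
common neighbor in $H$ lie outside $H$ and have the same trace on $H$.
\end{lemma}
\begin{proof}
Claims (\ref{c:types}) and (\ref{c:nocenter}) hold for every member of
${\cal D}(H)$; we write them for $H$.
\claim{c:types}{A vertex with two adjacent neighbors in $H$ is a double
or a center.}
Proof: Let $v$ be such a vertex, not a center, and let
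$h_1,\ldots,h_r$ be a maximal run of neighbors of $v$, with $r\ge2$.
If $r=2$, we have the bull $\bull{h_0,h_1,h_2,h_3}{v}$.  If $r\ge4$,
then $\ell\ge7$ as $v$ is not a star, and we have
$\bull{h_0,h_1,v,h_4}{h_2}$.  So $r=3$.  If $v$ has a further neighbor
$h_j$, then $5\le j\le\ell-1$ and $\ell\ge7$.  By symmetry
$j\ne\ell-1$, and $\bull{h_0,h_1,v,h_j}{h_2}$ is a bull.  So
(\ref{c:types}) holds.
\claim{c:nocenter}{$H$ has no center.}
Proof: Otherwise Lemma~\ref{lem:center} gives a center $z$ and a mixed
vertex $v$ with $v\not\sim z$.  If $v$ is a double, then $z$ has
$\ell-1$ neighbors in a member of ${\cal D}(H)$, against
(\ref{c:types}).  So the trace of $v$ is stable; say $v\sim h_1$.
Lemma~\ref{lem:basic}(b), applied to the edges $h_0h_1$ and $h_1h_2$,
gives $v\sim h_3$ and $v\sim h_4$, a contradiction.  So
(\ref{c:nocenter}) holds.
\claim{c:nodouble}{$H$ has no double.}
Proof: Suppose that $h_1$ has a double.  Among the vertices outside
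$H\setminus h_1$ whose trace on $H\setminus h_1$ is $\{h_0,h_2\}$, let
$Q$ be the component that contains $h_1$.  For $u\in Q$, the hole $H_u$
obtained by putting $u$ in place of $h_1$ is in ${\cal D}(H)$.  By
primality there are an edge $uu'$ of $Q$ and a vertex $z\notin Q$ with
$z\sim u$ and $z\not\sim u'$.  If $z\sim h_2$, then $z$ is a double for
$H_u$, and since $z\notin Q$ its trace is $\{u,h_2,h_3\}$.  Its trace
on $H_{u'}$ is then $\{h_2,h_3\}$, against (\ref{c:types}).  So
$z\not\sim h_2$, and $z\sim h_3$ because $\bull{z,u,h_2,h_3}{u'}$ is
not a bull.  Likewise $z\not\sim h_0$ and $z\sim h_{\ell-1}$.  By
(\ref{c:types}) the trace of $z$ on $H_u$ is stable.  The path
$(h_3,\ldots,h_{\ell-1})$ has odd length, so two successive neighbors
of $z$ along it are at odd distance, at least $3$.  This gives a
shorter odd hole.  So (\ref{c:nodouble}) holds.

\medskip

Hence all traces are stable, that is, no edge of $H$ is in a triangle.
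Let $u,v$ be adjacent neighbors of $h_1$; they lie outside $H$.  If
$h_j$ is adjacent to $u$ and not to $v$, then by symmetry we may assume
that $h_j\not\sim h_2$, and $\bull{h_j,u,h_1,h_2}{v}$ is a bull.
\end{proof}

%%%%%%
\section{The buckle-free case}\label{sec:nobuckle}

A \emph{buckle} $(P,x,a,b)$ consists of an induced path
$P=(p_1,p_2,p_3,p_4)$, a vertex $x$ with trace $\{p_1,p_4\}$ on $P$, a
center $a$ of $P$ with $a\not\sim x$, and an anticenter $b$ of $P$ with
$b\sim x$.  The vertices $a$ and $b$ may or may not be adjacent.  The
\emph{prism} is $\overline{C_6}$.

\begin{theorem}\label{thm:basic}
Let $G$ be a prime \PB-free graph with no buckle.  Then $G$ is perfect,
or $G$ is triangle-free, or $\overline G$ is (gem, prism)-free.
\end{theorem}

We need two lemmas.  The first is a relative of Theorem~3.1 in
\cite{MP}, which has the same conclusion for gem-free graphs that
contain a $C_5$.

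\begin{lemma}\label{lem:leaf}
Let $G$ be a prime \PB-free graph with no buckle.  If some $C_5$ of $G$
has a leaf, then $G$ is triangle-free.
\end{lemma}
\begin{proof}
Let $H$ be a $C_5$ with a leaf $b$ adjacent to $h_1$.  A double $v$ of
$h_1$ is adjacent to $b$, because of $\bull{b,h_1,h_2,h_3}{v}$.  A
double $v$ of $h_2$ or $h_3$ is not, because of
$\bull{h_5,h_1,v,h_3}{b}$ and $\bull{b,v,h_4,h_5}{h_3}$ respectively.
By symmetry and induction, $b$ is a leaf of every member of
${\cal D}(H)$.

Suppose that a member, say $H$ itself, has a star $a$.  If
$a\not\sim h_1$ we have a buckle.  If $a\not\sim h_2$, one of
$\bull{h_2,h_1,a,h_4}{b}$ and $\bull{b,h_1,a,h_3}{h_5}$ is a bull.  If
$a\not\sim h_3$, one of $\bull{b,a,h_4,h_3}{h_5}$ and
$\bull{b,h_1,h_2,h_3}{a}$ is a bull.  The other cases are symmetric.
So Lemma~\ref{lem:clean} applies to $H$.
\claim{c:notri}{No vertex of $H$ is in a triangle.}
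Proof: Otherwise, for some set $T$, say with $h_1\in T$, the vertices
of trace $T$ have a component $Q$ with $|Q|\ge2$.  Take an edge $uv$ of
$Q$ and $z\notin Q$ with $z\sim u$ and $z\not\sim v$.  The trace of $z$
is not $T$, so it is disjoint from $T$ by Lemma~\ref{lem:clean}.  If
$h\in T$ and $h'$ is next to $h$ on $H$, then $z\sim h'$, because of
$\bull{z,u,h,h'}{v}$.  As all traces are stable, it follows that $z$
has trace $\{h_2,h_5\}$ and that $T=\{h_1\}$.  Now
$(v,u,z,h_2,h_3,h_4)$ is a $P_6$.  So (\ref{c:notri}) holds.
\claim{c:anti}{The anticenters of $H$ form a stable set.}
Proof: Otherwise, by primality, there are adjacent anticenters $u,v$
and a vertex $z$ mixed on $H$ with $z\sim u$ and $z\not\sim v$.  We may
assume that $z$ has trace $\{h_3\}$ or $\{h_1,h_3\}$, and then
$(v,u,z,h_3,h_4,h_5)$ is a $P_6$.  So (\ref{c:anti}) holds.

\medskip

Let $uvz$ be a triangle.  Its three traces are pairwise disjoint by
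(\ref{c:notri}), hence pairwise complete since $G$ is bull-free.  So
one of them is empty, say that of $z$, and the other two are non-empty
by (\ref{c:anti}).  As $H$ has no $C_4$, we may assume that $u$ has
trace $\{h_1\}$.  Then $(z,u,h_1,h_2,h_3,h_4)$ is a $P_6$.
\end{proof}

\begin{lemma}\label{lem:nogem}
Let $J$ be a prime bull-free graph that has an odd hole and in which no
$C_5$ has a star.  Then $J$ is (gem, prism)-free.
\end{lemma}
\begin{proof}
Let $P=(p_1,p_2,p_3,p_4)$ be any induced path in $J$, and let $Z$ be
its set of centers.
\claim{c:stable}{A vertex outside $P$ with a non-empty stable trace on
$P$ is complete to $Z$.}
For the trace $\{p_1,p_4\}$ this is the hypothesis on stars.  For the
other traces it follows from Lemma~\ref{lem:basic}(b).  The next claim
is a case of the broom lemma of \cite{MP}.
\claim{c:broom}{No anticenter of $P$ has a neighbor in $Z$.}
Proof: Let $Y$ be the set of vertices that are mixed on $P$ and have
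two adjacent neighbors in $P$.  Let $F$ be the anticomponent of
$P\cup Y\cup Z$ that contains $P$; it contains $Y$.  Each anticenter of
$P$ is anticomplete to $Y$ by Lemma~\ref{lem:basic}(a), and hence to
$F$ by Lemma~\ref{lem:basic}(c) applied to $P$ in $\overline J$.  So a
vertex of $Z$ that violates the claim is outside $F$, and is a center
of $F$.  But every vertex mixed on $F$ has a non-empty stable trace on
$P$, so (\ref{c:stable}) contradicts Lemma~\ref{lem:center}.  So
(\ref{c:broom}) holds.

\medskip

Suppose now that the lemma fails.  Let $F$ be a gem if $J$ has one, and
a prism otherwise.  We show that $F$ is a magnet in the sense of
\cite{MP}:
\claim{c:magnet}{Every vertex of $J$ has two adjacent neighbors in $F$.}
Proof: This is clear for the vertices of $F$.  Let $F=P\cup\{z\}$ be a
gem.  By (\ref{c:stable}) it suffices to show that $P$ has no
anticenter.  If it has, then, as $J$ is connected, some anticenter $u$
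is adjacent to a vertex $v$ with a neighbor in $P$.  By (\ref{c:broom})
and Lemma~\ref{lem:basic}(a) the trace of $v$ is stable, so $v\sim z$.
Then $u\sim z$ by Lemma~\ref{lem:basic}(c), against (\ref{c:broom}).

Now let $F$ be a prism, with triangles $a_1a_2a_3$ and $b_1b_2b_3$ and
edges $a_ib_i$.  If $v\notin F$ has a stable trace containing $a_1$,
then $v\sim b_2$ because of $\bull{v,a_1,a_2,b_2}{a_3}$, and likewise
$v\sim b_3$, a contradiction.  So no vertex outside $F$ has a non-empty
stable trace.  If $F$ has an anticenter, then some anticenter is
adjacent to a vertex $v$ with two adjacent neighbors in $F$.  By
Lemma~\ref{lem:basic}(a), applied in turn to the three $C_4$'s of $F$,
$v$ is a center of $F$.  This gives a gem.  So (\ref{c:magnet}) holds.

\medskip

Let $H$ be a shortest odd hole.  For each $h\in H$ choose an edge $e_h$
of $F$ with both ends adjacent to $h$.  By Lemma~\ref{lem:clean} these
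ends have the same stable trace $T_h$ on $H$.  The sets $T_h$ cover the
odd cycle $H$, so at least three of them are different, and the
corresponding edges are disjoint.  Thus $F$ is a prism and these three
edges form a perfect matching of it.  One of them is an edge $a_ib_i$,
say $e_h=a_1b_1$.  Let $h'$ be next to $h$ on $H$.  Since $a_2$ is
adjacent to $a_1$ and has a different trace, $a_2\not\sim h$.  Hence
$a_2\sim h'$, because of $\bull{a_2,a_1,h,h'}{b_1}$.  The same holds
for $a_3,b_2,b_3$.  By Lemma~\ref{lem:clean} these four vertices have
the same trace, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
A graph is perfect if and only if neither it nor its complement has an
odd hole \cite{CRST}.  An odd hole of $G$ has length $5$, so if $G$ is
not perfect then $\overline G$ has an odd hole.  If some $C_5$ of $G$
has a leaf, we apply Lemma~\ref{lem:leaf}.  Otherwise no $C_5$ of
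$\overline G$ has a star, and we apply Lemma~\ref{lem:nogem} to
$\overline G$.
\end{proof}

In the third outcome, $\overline G$ behaves locally like a
comparability graph.  This allows us to adapt Fulkerson's reduction of
chain covers to matchings \cite{Ful}, with a matching problem that is
no longer bipartite.

\begin{theorem}\label{thm:matching}
If $G$ is prime and bull-free and $J=\overline G$ is (gem, prism)-free,
then an optimal coloring of $(G,w)$ can be found in polynomial time.
\end{theorem}
\begin{proof}
We work in $J$ and may assume that it has at least three vertices, so
that distinct vertices have distinct closed neighborhoods.  We must
find as few cliques as possible, with repetitions, so that each vertex
$v$ is in $w(v)$ of them.

Say that $p$ is a \emph{middle} of the triangle $pqr$ if
\[
N[q]\cap N[r]\subseteq N[p]\subseteq N[q]\cup N[r].
\]
This fails exactly when $p$ has a \emph{private neighbor} (a neighbor
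adjacent to neither $q$ nor $r$) or a \emph{rival} (a vertex outside
$N[p]$ adjacent to both $q$ and $r$).
\claim{c:rival}{If $r'$ is a rival of $r$ in $pqr$, then $p$ has the
same private neighbors and the same rivals in $pqr$ and in $pqr'$.}
Proof: If a private neighbor $y$ of $p$ in $pqr$ is adjacent to $r'$,
then $(y,r',q,r)$ forms a gem with $p$.  If a rival $p'$ of $p$ in
$pqr$ is not adjacent to $r'$, then $(p',r,p,r')$ forms a gem with $q$.
The roles of $r$ and $r'$ are symmetric, so (\ref{c:rival}) holds.
\claim{c:middle}{Every triangle has exactly one middle.}
Proof: If both $p$ and $q$ are middles of $pqr$, then $N[p]=N[q]$,
which is excluded.  Suppose that some triangle has no middle, and
choose such a triangle $pqr$ in which as many vertices as possible have
a private neighbor.  Private neighbors of two different vertices are
adjacent, as $J$ is bull-free.  Since there is no prism, some vertex of
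the triangle, say $r$, has no private neighbor, so it has a rival.  The
anticomponent $R$ of $N(p)\cap N(q)$ that contains $r$ therefore has at
least two vertices.  By primality there are non-adjacent $r_1,r_2\in R$
and $z\notin R$ with $z\sim r_1$ and $z\not\sim r_2$.  As $z\notin R$,
we may assume that $z\not\sim q$.  Then $z\not\sim p$, or else
$(z,r_1,q,r_2)$ forms a gem with $p$.  So $z$ is a private neighbor of
$r_1$ in $pqr_1$.  By (\ref{c:rival}), applied along a path from $r$ to
$r_1$ in the complement of $R$, both $p$ and $q$ keep their private
neighbors and rivals in $pqr_1$.  This contradicts the choice of $pqr$.
So (\ref{c:middle}) holds.
\claim{c:order}{Every clique $K$ has an ordering $v_1,\ldots,v_m$ in
which $v_j$ is the middle of $v_iv_jv_l$ whenever $i<j<l$.}
Proof: Let $d(u,v)$ be the size of the symmetric difference of $N[u]$
and $N[v]$.  If $s$ is the middle of $qsr$, then
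$d(q,r)=d(q,s)+d(s,r)$.  Choose $q,r\in K$ with $d(q,r)$ maximum.  By
(\ref{c:middle}), every other $s\in K$ is the middle of $qsr$.  Hence
each vertex $z$ mixed on $K$ is adjacent to exactly one of $q,r$.  Let
$S_z$ be the one of $N_K(z)$ and $K\setminus N_K(z)$ that contains $q$.
Suppose that $S_z$ and $S_{z'}$ are not nested.  Then $K$ has vertices
$k_{11},k_{10},k_{01},k_{00}$, where the subscripts record adjacency to
$z$ and to $z'$.  One of $(z,k_{10},k_{01},z')$ and
$(z',z,k_{10},k_{00})$ is an induced path, and it forms a gem with
$k_{11}$.  So $K$ can be ordered in such a way that all the sets $S_z$
are initial segments.  This ordering proves (\ref{c:order}).

\medskip

Call $q$ and $r$ \emph{opposite at $p$} if $pqr$ is a triangle with
middle $p$.
\claim{c:sides}{Each $N(p)$ can be split into two sets $N^+(p)$ and
$N^-(p)$, possibly empty, so that two neighbors of $p$ are opposite at
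$p$ if and only if they are in different sets.}
Proof: It suffices to show that if $q$ and $r$ are opposite at $p$,
then every other $s\in N(p)$ is opposite to exactly one of them.  As
$p$ has no private neighbor in $pqr$, we may assume that $s\sim q$.  If
$s\not\sim r$, then $s$ is opposite to $q$ by (\ref{c:rival}), and not
to $r$.  If $s\sim r$, we apply (\ref{c:middle}) and (\ref{c:order}) to
$\{p,q,r,s\}$.  So (\ref{c:sides}) holds.
\claim{c:walk}{If $v_0,\ldots,v_m$ is a walk in which $v_{i-1}$ and
$v_{i+1}$ are opposite at $v_i$ for $0<i<m$, then its vertices are
distinct and form a clique.}
Proof: We show by induction on $i$ that $v_0$ and $v_{i+1}$ are
opposite at $v_i$.  This is given for $i=1$.  If $v_{i-1}$ is the
middle of $v_0v_{i-1}v_i$, then $v_0$ and $v_{i-1}$ are not opposite at
$v_i$ by (\ref{c:middle}), so $v_0$ and $v_{i+1}$ are opposite at $v_i$
by (\ref{c:sides}).  Hence $v_0$ is adjacent to all later vertices, and
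the same applies to each $v_i$.  So (\ref{c:walk}) holds.

\medskip

Make $w(v)$ copies of each vertex $v$, and give each copy two
\emph{ports}, $+$ and $-$.  Let $R$ be the graph on the ports in which
port $\sigma$ of a copy of $u$ is adjacent to port $\tau$ of a copy of
$v$ whenever $v\in N^\sigma(u)$ and $u\in N^\tau(v)$.  A matching $M$
of $R$ defines a graph of maximum degree at most $2$ on the copies.  By
(\ref{c:walk}) this graph has no cycle, and each of its components
gives a clique of $J$.  So we get a cover by $w(V(G))-|M|$ cliques.
Conversely, given a cover by $k$ non-empty cliques, order each of them
as in (\ref{c:order}) and join consecutive vertices.  This gives a
matching of $R$ of size $w(V(G))-k$.  Thus a maximum matching of $R$,
which can be found in polynomial time \cite{Edm}, yields an optimal
coloring.
\end{proof}

%%%%%%
\section{When there is a buckle}\label{sec:buckle}

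Given a buckle $(P,x,a,b)$ in $G$, define the following sets:
\begin{itemize}
\itemsep=0em
\item
$A$ is the set of centers of $P$, and $B$ is the set of anticenters of
$P$.
\item
$X$ is the set of vertices with trace $\{p_1,p_4\}$ on $P$.
\item
$B^*$ is the set of vertices of $B$ that are mixed on $X$.
\end{itemize}
Item (a) below is close to Chudnovsky's theorem on three-edge paths
with a center and an anticenter \cite{Chu}.  Similar partitions are
used in \cite{MP,JJGH}.

\begin{theorem}\label{thm:buckle}
Let $G$ be a prime \PB-free graph with a buckle $(P,x,a,b)$.  Then:
\begin{enumerate}[label=(\alph*)]
\itemsep=0em
\item
$V(G)=P\cup A\cup B\cup X$.
\item
Every vertex of $B$ has a neighbor in $X$.
\item
If $B^*=\emptyset$, then $B$ is complete to $X$, and every vertex of
$A$ is anticomplete to $X$ or complete to $B$.
\item
If $B^*\neq\emptyset$, then $X$ and $B^*$ are stable sets, and every
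vertex outside $X\cup B^*$ is pure to both of them, and is complete to
$X$ if it is complete to $B^*$.
\item
$G[B]$ contains no buckle.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $Q$ be the hole $P\cup\{x\}$.  A vertex outside $Q$ is a
\emph{clone} of $q\in Q$ if it has the same trace as $q$ on
$Q\setminus q$.
\claim{c:clone}{A vertex $v\notin X$ that is mixed on $P$ is a clone of
some $p_i$, is adjacent to $a$, and is not adjacent to $b$.}
Proof: In $\overline G$ we have the buckle $((p_2,p_4,p_1,p_3),x,b,a)$,
and the claim is invariant under complementation.  The trace of $v$ on
$P$ is not $\{p_2,p_3\}$, as $G$ is bull-free.  So, up to
complementation and reversal of $P$, it is $\{p_1\}$, $\{p_2\}$ or
$\{p_1,p_3\}$.  In each case $v\sim a$ by Lemma~\ref{lem:basic}(b).  If
the trace contains $p_1$, then $v\not\sim x$ because of
$\bull{p_2,p_1,x,p_4}{v}$.  If it is a singleton, then $v\sim x$
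because of $\bull{x,p_4,a,v}{p_3}$.  Hence either the trace is
$\{p_2\}$ and $v$ is a clone of $p_1$, or it is $\{p_1,p_3\}$ and $v$
is a clone of $p_2$.  Suppose that $v\sim b$.  In the first case
$\bull{p_2,v,x,p_4}{b}$ is a bull.  In the second case one of
$\bull{b,v,a,p_4}{p_1}$ and $\bull{x,b,a,p_2}{v}$ is a bull.  So
(\ref{c:clone}) holds.

\medskip

Let $V_i$ consist of $p_i$ and its clones.  We show that $V_i$ is
homogeneous; then $V_i=\{p_i\}$, and (a) follows from (\ref{c:clone}).
Suppose that $z\notin V_i$ is mixed on $\{p_i,v\}$, where $v$ is a
clone of $p_i$.  Obtain $P'$ and $Q'$ from $P$ and $Q$ by putting $v$
in place of $p_i$.  By (\ref{c:clone}), $(P',x,a,b)$ is a buckle.  The
traces of $z$ on $Q$ and $Q'$ differ only in the position of $p_i$.  If
$z$ were a clone of some vertex in both holes, this would force
$z\in V_i$.  So by symmetry and (\ref{c:clone}) we may assume that $z$
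is pure to $P$.  If $z$ is pure to $Q$, its trace on $Q'$ contradicts
(\ref{c:clone}).  Otherwise $z$ can play the role of $a$ or of $b$ in
the buckle on $P$, and then (\ref{c:clone}) says that $z$ is pure to
$\{p_i,v\}$, a contradiction.  This proves (a).

\medskip

Now let $u\in A$, $y,y'\in X$ and $v,v'\in B$.  We record five facts,
each with the subgraph that would appear if it failed.
\begin{enumerate}[label=(\roman*)]
\itemsep=0em
\item
If $u\not\sim y$ and $v\sim u$, then $v\sim y$; see
$\bull{v,u,p_1,y}{p_2}$.
\item
If $u\sim y$ and $v\sim y$, then $v\sim u$; see
$\bull{v,y,u,p_3}{p_1}$.
\item
If $y\sim y'$ and $v\sim y$, then $v\sim y'$; see
$\bull{v,y,p_1,p_2}{y'}$.
\item
If $y\not\sim y'$ and $u\sim y$, then $u\sim y'$; see
$\bull{y',p_1,u,p_3}{y}$.
\item
If $v\sim v'$ and $y\sim v$, then $y\sim v'$; see
$(v',v,y,p_1,p_2,p_3)$.
\end{enumerate}

(b) The set $P\cup X$ is connected.  By (i) and (v), no vertex mixed on
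it is adjacent to one of its anticenters.  By Lemma~\ref{lem:center},
applied in $\overline G$, it has no anticenter.

(c) This follows from (b) and (ii).

(d) By (iii), $X$ is not connected.  So it is anticonnected, and by
(iv) each vertex of $A$ is pure to $X$.  By (b), (i) and (ii), a vertex
of $A$ is complete to both $X$ and $B^*$ or anticomplete to both.  By
(b) and (v), $B\setminus B^*$ is complete to $X$ and anticomplete to
$B^*$.  Now (iii) and (v) show that the components of $X$ and of $B^*$
are homogeneous, so they are singletons.

(e) Suppose that $(P',x',a',b')$ is a buckle in $G[B]$.  The vertices
of $P$ are anticenters of $P'$ and are not adjacent to $x'$.  By (b)
and (d), applied to this second buckle of $G$, they form a stable set,
which is absurd.
\end{proof}

\begin{theorem}\label{thm:reduce}
Let $G$ be as in Theorem~\ref{thm:buckle}.  Given an optimal coloring
of $(G[B],w)$, one can find in polynomial time a proper induced
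subgraph $G'$ of $G$ and weights $w'$ such that
$\chi(G',w')=\chi(G,w)$.  An optimal coloring of $(G',w')$ can be
turned into one of $(G,w)$ in polynomial time.
\end{theorem}
\begin{proof}
Items (a)--(d) refer to Theorem~\ref{thm:buckle}.  Fix a number $k$ of
colors.  In each case we show, constructively, that $(G,w)$ is
$k$-colorable if and only if $(G',w')$ is.  Weights that are not
mentioned stay the same.

\medskip

{\it Case 1: $B^*\ne\emptyset$.} \\
Let $m$ be the largest weight in $X$, and $\omega$ the largest weight
of a clique in $X\cup B^*$.  Take a $k$-coloring of the rest of $G$.
By (d), all vertices of $B^*$ have the same set $L$ of available
colors, and all vertices of $X$ have the same set $L'\subseteq L$.  The
coloring extends if and only if $|L'|\ge m$ and $|L|\ge\omega$.
Indeed, order $L$ with $L'$ first, and give initial segments to $X$ and
final segments to $B^*$.  So we may keep from $X\cup B^*$ only two
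adjacent vertices, one in $X$ with weight $m$ and one in $B^*$ with
weight $\omega-m$.  This removes a vertex, since $|X|\ge2$.

\medskip

{\it Case 2: $B^*=\emptyset$.} \\
Put $w_i=w(p_i)$, $W=w_1+w_2+w_3+w_4$ and $\beta=\chi(G[B],w)$, and let
$\omega$ be the largest weight of an edge of $P$.  For a $k$-coloring
of $G\setminus P$, let $L$ be the set of colors absent from $A$, and
$L'$ the set of colors absent from $A\cup X$.
\claim{c:extend}{The coloring extends to $P$ if and only if
$|L|\ge\omega$, $|L'|\ge\max(w_1,w_4)$ and $|L|+|L'|\ge W$.}
Proof: By (a), the colors available at $p_1,p_4$ are those of $L'$, and
at $p_2,p_3$ those of $L$.  A color of $L'$ can be used at most twice
on $P$ and a color of $L\setminus L'$ at most once, so the conditions
are necessary.  Conversely, give $p_1$ an initial segment and $p_4$ a
final segment of $L'$.  They share $s=\max(0,w_1+w_4-|L'|)$ colors.  By
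Hall's theorem $p_2$ and $p_3$ can then be colored, since
$|L|-w_1\ge w_2$, $|L|-w_4\ge w_3$ and $|L|-s\ge w_2+w_3$.  So
(\ref{c:extend}) holds.
\claim{c:swap}{Any $k$-coloring of $G\setminus P$ can be modified,
without changing $|L|$ or decreasing $|L'|$, so that
$|L'|\ge\min(|L|,\beta)$.}
Proof: Suppose that $|L'|<\min(|L|,\beta)$.  Pick $j\in L\setminus L'$,
and a color $i\notin L'$ that is used on $B$.  As $B$ is complete to
$X$, color $j$ is used only on $X$, and color $i$ is used on $A$ and
not on $X$.  The vertices of $A$ that have color $i$ are not complete
to $B$, so they are anticomplete to $X$ by (c).  Replace $i$ by $j$ on
these vertices.  Then $i$ takes the place of $j$ in $L$, and $i$ enters
$L'$.  Repeating this proves (\ref{c:swap}).

\medskip

Suppose first that $\beta\ge\omega$.  Since $W\le2\omega$, claims
(\ref{c:extend}) and (\ref{c:swap}) show that $(G,w)$ is $k$-colorable
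if and only if $G\setminus P$ has a $k$-coloring with $|L|\ge\omega$.
So we take $G'=G\setminus\{p_1,p_3,p_4\}$ and $w'(p_2)=\omega$.

Suppose now that $\beta<\omega$, and put $\mu=\max(\beta,w_1,w_4)$.
Then $(G,w)$ is $k$-colorable if and only if $G\setminus(P\cup B)$ has
a $k$-coloring with
\begin{equation}\label{c:cond}
|L|\ge\omega,\qquad |L'|\ge\mu,\qquad |L|+|L'|\ge W.
\end{equation}
Necessity follows from (\ref{c:extend}) and (\ref{c:swap}).  For
sufficiency, color $B$ with colors from $L'$ and use (\ref{c:extend}).
We take $G'=G\setminus B$ and give $p_1,p_2,p_3,p_4$ the weights
\[
\mu,\qquad \omega-\mu,\qquad \max(0,W-\omega-\mu),\qquad \mu .
\]
Since $\mu\le\omega$, $W\le2\omega$ and $W\le\omega+2\mu$, the largest
weight of an edge of $P$ is still $\omega$.  The total weight of $P$ is
now $\max(W,\omega+\mu)$.  So the conditions of (\ref{c:extend}) for
the new weights are equivalent to (\ref{c:cond}).
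\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with unit weights and color $(G,w)$ recursively as follows.
\begin{enumerate}
\itemsep=0em
\item
If $G$ has a proper homogeneous set $M$, we color $G[M]$, and then the
graph in which $M$ is replaced by one vertex.
\item
If $G$ is prime and has a buckle, we color $G[B]$, and then the graph
$G'$ of Theorem~\ref{thm:reduce}.
\item
Otherwise Theorem~\ref{thm:basic} applies.  If $G$ is triangle-free,
then it has bounded clique-width, and an expression of bounded width
can be found in polynomial time \cite{BKM}.  This remains true after
substituting cliques for vertices, and the chromatic number of such
graphs, with a coloring, is computable in polynomial time \cite{KR}.
If $\overline G$ is (gem, prism)-free, we use
Theorem~\ref{thm:matching}.  In the remaining case $G$ is perfect, and
weighted perfect graphs can be colored in polynomial time \cite{GLS}.
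\end{enumerate}
Let $n$ be the order of the input graph.  Every graph that occurs is an
induced subgraph of it.  The weighted chromatic number never increases
in a recursive call, so all weights are at most $n$, and each call
takes polynomial time apart from the recursion.

It remains to count the calls.  Step~1 replaces a graph on $m$ vertices
by graphs on $m_1,m_2\ge2$ vertices, where $(m_1-1)+(m_2-1)=m-1$.  So a
buckle-free graph on $m$ vertices generates $O(m)$ calls.  In Step~2
the graph $G[B]$ is buckle-free by Theorem~\ref{thm:buckle}(e), and
$G'$ is smaller than $G$.  Hence there are $O(n^2)$ calls in all.
\end{proof}

%%%%%%
\section{When the clique number is bounded}\label{sec:cw}

A class is \emph{labelled well-quasi-ordered} (lwqo) if, whenever the
vertices are labelled by elements of a well-quasi-order, its graphs are
well-quasi-ordered by the induced embeddings that do not decrease
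labels.  We refer to \cite{OS} for clique-width and rank-width; one is
bounded on a class if and only if the other is.  We use the following
known facts.
\begin{itemize}
\itemsep=0em
\item
A hereditary class has bounded clique-width \cite{CO}, or is lwqo
\cite{AL}, as soon as its prime members have that property.
\item
The $P_6$-free bipartite graphs have bounded clique-width \cite{BKM}
and are lwqo \cite{AL}.
\end{itemize}

The \emph{half graph} $H_n$ has vertices $a_1,\ldots,a_n,b_1,\ldots,b_n$
and edges $a_ib_j$ for $i\le j$.  Its $i$th \emph{column} is
$\{a_i,b_i\}$.  It is prime, and $a_i\leftrightarrow b_{n+1-i}$ is an
automorphism.  To \emph{flip} a graph along a partition is to
complement the adjacency between some pairs of parts and inside some
parts.  A \emph{flipped $H_n$} is a flip of $H_n$ along its two sides.
A \emph{flipped $mP_n$} is a flip of the disjoint union of $m$ copies
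of $P_n$ along its \emph{layers} $L_1,\ldots,L_n$, where $L_j$ consists
of the $j$th vertices of the paths.

\begin{theorem}[M\"ahlmann \cite{Mah}]\label{thm:shrub}
If for some $N$ no graph of a class contains an induced flipped $H_N$
or flipped $NP_N$, then the class has bounded shrub-depth.
\end{theorem}

A class of bounded shrub-depth is built from single vertices by a
bounded number of rounds, each consisting of a disjoint union and the
complementation of an induced subgraph \cite{GHNOM}.  Hence it has
bounded clique-width \cite{GHNOM} and is lwqo \cite{AL,DLP}.  Layered
obstructions of a similar kind are used in \cite{DMT}.  Our graphs do
contain large half graphs, and the main task is to isolate them.

\subsection{Half graphs}

\begin{lemma}\label{lem:H3}
In a prime bull-free graph no $H_3$ has a center.  Consequently, if $F$
is connected and bipartite and contains an $H_3$, then a vertex
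adjacent to an anticenter of $F$ has a stable trace on $F$.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{lem:center} gives a center $z$ and a mixed vertex
$v$ with $v\not\sim z$.  The paths $Q=(b_1,a_1,b_2,a_2)$ and
$Q'=(b_2,a_2,b_3,a_3)$ are anticomplete to $a_3$ and $b_1$
respectively.  By symmetry $v$ is mixed on $Q$.  By
Lemma~\ref{lem:basic}(b) and (a), $v\sim a_3$ and the trace of $v$ on
$Q$ is stable.  So $v$ is mixed on $Q'$, and in the same way
$v\sim b_1$ and its trace on $Q'$ is stable.  By symmetry
$v\not\sim a_2$.  But $v$ is mixed on $\{a_1,b_1\}$, against
Lemma~\ref{lem:basic}(b).  The second assertion follows from
Lemma~\ref{lem:basic}(a).
\end{proof}

A \emph{patch} is a pair $(A,B)$ of disjoint stable sets such that
$A\cup B$ is connected and contains an $H_3$, and every other vertex is
pure to $A$ and to $B$.  If only connectivity fails, the component that
contains the $H_3$ gives a patch.  By the next lemma, patches are akin
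to the simplicial homogeneous pairs of \cite{CSSZ}.

\begin{lemma}\label{lem:patch}
Let $(A,B)$ be a patch in a prime \PB-free graph $G$, and let $C$ and
$D$ be the sets of vertices outside $A\cup B$ that are complete to $A$
and to $B$ respectively.  Then $C$ and $D$ are disjoint and complete to
each other.  Moreover, the maximal patches of $G$ are pairwise
disjoint.
\end{lemma}
\begin{proof}
We have $C\cap D=\emptyset$ by Lemma~\ref{lem:H3}.  Take an $H_3$ with
the $a_i$ in $A$ and the $b_i$ in $B$.  If $c\in C$ and $d\in D$ are
not adjacent, then $(a_3,c,a_2,b_2,d,b_1)$ is a $P_6$.

Let $(A',B')$ be another patch.  Suppose that $A$ meets both $A'$ and
$B'$.  A vertex of $C$ would have neighbors in both $A'$ and $B'$,
which is impossible whether or not it is in $A'\cup B'$.  So
$C=\emptyset$.  Then $B$ also meets both $A'$ and $B'$, so
$D=\emptyset$.  Thus $(A,B)$ is a bipartition of $G$, and this
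contradicts the connectivity of $A'\cup B'$.

Suppose that the two patches meet, say $a\in A\cap A'$.  By the above
and symmetry, $A\cap B'=A'\cap B=\emptyset$.  We show that
$(A\cup A',B\cup B')$ is a patch.  Since $A$ and $A'$ meet, their union
is stable and all vertices outside the two patches are pure to it.  The
same holds for $B\cup B'$ if $B$ meets $B'$.  If it does not, let
$b'\in B'$ be a neighbor of $a$; then $b'\in C$.  A vertex outside
$A\cup B$ with a neighbor in $B$ is in $D$, hence adjacent to $b'$.  So
it is not in $B'$, and it is complete to $B'$ unless it is in $A'$.
Together with the symmetric statement, this gives what we need.
\end{proof}

\begin{theorem}\label{thm:half}
Let $H$ be an induced $H_{600}$ in a prime \PB-free graph $G$.  Then
some patch contains three columns of $H$.
\end{theorem}
\begin{proof}
We distinguish two cases.

\medskip

{\it Case 1: Some edge $e$ is anticomplete to nine columns of $H$.} \\
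Renumber these columns $1,\ldots,9$ and let $F$ be the $H_9$ they
induce.  Let $K$ be the component containing $F$ of the set of
anticenters of $e$.  Let $S$ be the set of vertices outside $K$ with a
neighbor in $K$, and let $Y$ be the component of $G\setminus S$ that
contains $e$.  Then $Y$ is anticomplete to $K$, and each vertex of $S$
has a neighbor in $Y$.
\claim{c:ends}{If $s\in S$ is mixed on $Y$, then $s$ is adjacent to
both ends or to neither end of each induced path $(u,v,u')$ in $K$.}
Indeed, take an edge $xy$ of $Y$ with $s\sim x$ and $s\not\sim y$.  If
$s\sim u$ and $s\not\sim u'$, we get the path $(y,x,s,u,v,u')$ or the
bull $\bull{x,s,v,u'}{u}$.

By primality there are $s_0\in S$ and an edge $xy$ of $Y$ with
$s_0\sim x$ and $s_0\not\sim y$.  Put $A=N_K(s_0)$ and $B=K\setminus A$.
Then $A\neq\emptyset$, and $B\ne\emptyset$ by Lemma~\ref{lem:H3}.  Call
the components of $A$ and of $B$ \emph{cells}.  By (\ref{c:ends}) any
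two cells are complete or anticomplete to each other, so one vertex
from each cell induces a connected bipartite graph.  As $F$ has no
center, it is not contained in a cell.  As $F$ is prime, it meets each
cell at most once.  So we may assume that $a_1,\ldots,a_9\in A$ and
$b_1,\ldots,b_9\in B$.  By Lemma~\ref{lem:H3}, applied to a system of
representatives of the cells, no vertex of $S$ is adjacent to both ends
of an edge between $A$ and $B$.

Let $S'$ be the set of vertices of $S$ that are complete to $Y$ and not
adjacent to $s_0$.  Let $B'$ be the set of vertices of $B$ that are not
complete to $A$.
\claim{c:S1}{Each $s\in S\setminus S'$ is pure to $A$ and to $B'$.}
Proof: If $s$ is mixed on $Y$, it is pure to $A$ and to $B$ by
(\ref{c:ends}), because the graph of cells is connected and has at
least two cells on each side.  So let $s$ be complete to $Y$ and
adjacent to $s_0$.  If $s\sim u\in A$, take a neighbor $v\in B$ of $u$;
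then $s\not\sim v$ and $\bull{y,s,u,v}{s_0}$ is a bull.  If
$s\sim v\in B'$, take a non-neighbor $u\in A$ of $v$; then
$\bull{v,s,s_0,u}{x}$ is a bull.  So (\ref{c:S1}) holds.
\claim{c:S2}{Each $s\in S'$ is anticomplete to $B$.  If $u,u'\in A$,
$s\sim u$ and $s\not\sim u'$, then $N_B(u')\subseteq N_B(u)$.}
Indeed, a neighbor $v\in B$ of $s$ gives $\bull{v,s,x,s_0}{y}$.  If
$v\in N_B(u')\setminus N_B(u)$, then $u$ and $u'$ are in different
cells, and $(y,s,u,s_0,u',v)$ is a $P_6$.

By (\ref{c:S2}), the trace of each $s\in S'$ on $\{a_1,\ldots,a_9\}$ is
an initial segment.  If $s,s'\in S'$ give segments of lengths $i$ and
$j$ with $1\le i<j\le8$, we get the path $(s,y,s',a_j,b_9,a_9)$ or the
bull $\bull{a_j,s',a_1,b_1}{s}$.  So at most one length between $1$ and
$8$ occurs.  Hence some five vertices $a_r,\ldots,a_{r+4}$ have the
same trace on $S$.

Let $A_0$ be the set of vertices of $A$ with that trace on $S$.  Let
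$B_1$ be the set of vertices of $B$ that are mixed on $A_0$; note that
$B_1\subseteq B'$.  Let $A_1$ be the set of vertices of $A$ that are
mixed on $B_1$.  If $u\in A\setminus A_0$, then by (\ref{c:S1}) and
(\ref{c:S2}) either $N_B(u)$ contains $N_B(u')$ for all $u'\in A_0$, or
it is contained in all these sets.  In both cases $u$ is pure to $B_1$.
So $A_1\subseteq A_0$.  Both $A_1$ and $B_1$ are unions of cells, and
it follows that every vertex outside $A_1\cup B_1$ is pure to $A_1$ and
to $B_1$.  The cells in $A_1\cup B_1$ are therefore homogeneous in $G$,
so $A_1$ and $B_1$ are stable.  Finally $b_r,\ldots,b_{r+3}\in B_1$ and
$a_{r+1},a_{r+2},a_{r+3}\in A_1$, so we obtain the desired patch.

\medskip

{\it Case 2: Every edge is anticomplete to at most eight columns of
$H$.}
\claim{c:few}{No vertex $v$ has four neighbors among the $a_i$ and four
among the $b_i$.}
Proof: Suppose that $v$ does.  Let $i,i'$ be the least and greatest
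indices of its neighbors among the $a$'s, and define $j,j'$ likewise
for the $b$'s.  If $i>j'$, take neighbors $b_p,b_q,b_r$ with $p<q<r$;
then $(a_r,b_i,a_q,b_q,v,b_p)$ is a $P_6$.  So $i\le j'$.  Now
Lemma~\ref{lem:H3}, applied to columns $i,\ldots,600$, gives $i\le j$.
Applied to columns $1,\ldots,\max(j,3)$, it then gives $i'\le j$.  So
$\bull{b_i,a_i,b_{j'},a_{j'}}{v}$ is a bull, and (\ref{c:few}) holds.

\medskip

Suppose that $v$ has at most three neighbors among the $b_i$.  Let $p$
be the greatest index with $v\sim a_p$, or $0$ if there is none.  By
the hypothesis on the edge $va_p$, the vertex $v$ has a neighbor in all
but at most eight of the columns before $p$.  This and the symmetric
argument allow us to partition $V(G)$ into $\cal A$ and $\cal B$, and
to give each vertex a \emph{position} $p(v)\in\{0,\ldots,601\}$, so
that for all but at most $11$ columns $i$:
\begin{itemize}
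\itemsep=0em
\item
if $v\in\cal A$, then $v\not\sim a_i$, and $v\sim b_i$ if and only if
$i\ge p(v)$;
\item
if $v\in\cal B$, then $v\not\sim b_i$, and $v\sim a_i$ if and only if
$i\le p(v)$.
\end{itemize}
Call such columns \emph{regular} for $v$.  We put $a_i\in\cal A$ and
$b_i\in\cal B$, both in position $i$.  Among any $31$ columns, nine are
regular for two given vertices.  Say that $v$ is \emph{inner} if
$64\le p(v)\le537$.
\claim{c:inner}{An inner vertex has no neighbor in its own class.}
Proof: By symmetry let $u,v\in\cal A$ be adjacent, with $v$ inner.  If
$p(u)\ge32$, then $uv$ is anticomplete to nine of the first $31$
columns.  Otherwise take columns $i$ and $j$, regular for both, with
$p(u)<i<p(v)<j$; then $\bull{b_i,u,b_j,a_j}{v}$ is a bull.  So
(\ref{c:inner}) holds.

\medskip

For $u\in\cal A$ and $v\in\cal B$, draw the arc $u\to v$ if $u\sim v$,
and the arc $v\to u$ otherwise.
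\claim{c:arc}{The position drops by at most $31$ along any arc.}
Proof: Otherwise nine columns strictly between the two positions are
regular for $u$ and $v$.  If the arc is $u\to v$, then the edge $uv$ is
anticomplete to them.  If it is $v\to u$, three of them, $i<j<l$, give
the path $(a_l,v,a_j,b_j,u,b_i)$.  So (\ref{c:arc}) holds.
\claim{c:drop}{For $q\in\{82,302\}$, no directed path goes from a
position at least $q+218$ to a position at most $q$.}
Proof: Take a shortest such path.  Its interior vertices are inner, and
by (\ref{c:arc}) there are at least seven of them.  Let
$x_1,\ldots,x_6$ be six consecutive ones with $x_1\in\cal B$.  By
minimality we have the arcs $x_4\to x_1$, $x_6\to x_1$, $x_5\to x_2$
and $x_6\to x_3$.  With (\ref{c:inner}), this shows that
$(x_2,x_3,x_6,x_1,x_4,x_5)$ is a $P_6$.  So (\ref{c:drop}) holds.

\medskip

Let $U$ be the set of vertices that lie on a directed walk from
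$a_{300}$ to $b_{302}$.  It contains columns $300$, $301$ and $302$,
and by (\ref{c:drop}) all its vertices are inner.  By (\ref{c:inner}),
$U\cap\cal A$ and $U\cap\cal B$ are stable, and each vertex $v\notin U$
is anticomplete to the one in its own class.  If $v$ were mixed on the
other one, it would have an arc from $U$ and an arc to $U$, so it would
be in $U$.  Thus we obtain the desired patch.
\end{proof}

\subsection{Flipped paths}

\begin{lemma}\label{lem:flip}
A flipped $3P_6$ whose layers are stable contains a $P_6$ or a bull.
\end{lemma}
\begin{proof}
Suppose not.  Write $[XY]=1$ if the adjacency between the layers $X$
and $Y$ is complemented, and $[XY]=0$ otherwise.  Let $W,X,Y,Z$ be
consecutive layers, in either direction, and let $w_i,x_i,y_i,z_i$ be
their vertices on the $i$th path.

For any three consecutive layers, $[WX]=1$ implies $[WY]\ne[XY]$.
Indeed, if both values are $1$ we have $\bull{x_3,w_1,y_3,x_1}{x_2}$,
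and if both are $0$ we have $(y_1,x_1,w_2,x_3,w_1,x_2)$.  Using this
rule on $WXY$, $XYZ$ and $ZYX$, we are left with ten cases when
$[WX]=1$, and each gives a $P_6$ or a bull:
\[
\begin{array}{ccc|cc}
{[XY]}&[YZ]&[XZ]&[WZ]=0&[WZ]=1\\ \hline
1&1&0&(w_1,x_2,w_3,x_1,y_2,z_3)&(y_1,x_2,w_1,z_1,w_2,x_1)\\
1&0&1&\bull{x_1,z_1,x_2,w_1}{y_1}&\bull{x_2,z_1,x_3,y_2}{w_2}\\
0&1&1&\bull{z_1,x_1,y_1,w_1}{w_2}&\bull{y_3,w_1,z_3,x_1}{x_2}\\
0&0&0&\bull{z_1,y_1,w_2,x_3}{x_1}&\bull{x_1,y_1,w_1,x_2}{z_1}\\
0&0&1&\bull{z_3,x_1,y_1,w_1}{w_2}&\bull{x_2,z_1,w_2,y_3}{y_1}
\end{array}
\]
Any two consecutive layers can be taken as $W$ and $X$ in some order,
so $[L_jL_{j+1}]=0$ for all $j$.  If now $[WY]=1$, we find a bull again:
\[
\begin{array}{c|cc}
{[XZ]}&[WZ]=0&[WZ]=1\\ \hline
0&\bull{z_1,y_1,w_1,y_2}{x_1}&\bull{x_1,y_1,w_2,x_2}{z_1}\\
1&\bull{z_2,x_1,y_1,w_3}{w_1}&\bull{y_3,w_1,z_2,x_2}{x_1}
\end{array}
\]
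So $[L_jL_{j+2}]=0$ for all $j$.  Since the first path is not an
induced $P_6$, there are $i<j$ with $[L_iL_j]=1$.  Choose them with
$j-i$ minimum; then $j-i\ge3$.  The vertices of the first path in
$L_{i+2},L_{i+1},L_i$, followed by those of the second path in
$L_j,L_{j-1},L_{j-2}$, induce a $P_6$.
\end{proof}

\subsection{Clique-width and list coloring}

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
It suffices to consider a prime $(P_6,\mbox{bull},K_t)$-free graph $G$,
and we may assume that $t\ge4$.  Let $(A_i,B_i)$, $i\in I$, be its
maximal patches, which are disjoint.  In each of them choose an edge
$u_iv_i$ with $u_i\in A_i$ and $v_i\in B_i$, and delete the other
vertices of the patch; call the result $G'$.  By Lemma~\ref{lem:patch},
$N_{G'}(u_i)$ is complete to $N_{G'}(v_i)$.  Obtain $G^*$ from $G'$ by
adding, for each $i$, a vertex $e_i$ adjacent only to $u_i$ and $v_i$,
which we call an \emph{ear}.  Put $N=\max(t,2^{11})$.  Since $G^*$ is
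$K_t$-free, the sides of a flipped $H_N$ and the layers of a flipped
$NP_N$ in $G^*$ must be stable.
\claim{c:noH}{$G^*$ contains no flipped $H_N$.}
Proof: Such a subgraph contains an $H_{N-1}$.  An ear has degree at
most $1$ in any triangle-free induced subgraph, so it can occur only in
the first or the last column.  Hence $G'$ contains an $H_{600}$.  But
$G'$ has at most two vertices in any patch, against
Theorem~\ref{thm:half}.  So (\ref{c:noH}) holds.
\claim{c:noP}{$G^*$ contains no flipped $NP_N$.}
Proof: Otherwise, by the pigeonhole principle, it contains a flipped
$4P_9$ in which each layer consists only of ears or contains no ear.
By Lemma~\ref{lem:flip}, some $L_j$ with $2\le j\le7$ consists of ears.
Ears have degree $2$, so the neighbors of each vertex of $L_j$ are its
two neighbors on its path.  These are adjacent, so $L_{j-1}$ is
complete to $L_{j+1}$.  As $N_{G'}(u_i)$ is complete to $N_{G'}(v_i)$
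for every $i$, any two vertices $z,z'\in L_{j+1}$ have the same
neighbors in $G'$.  The only ears adjacent to them are in $L_j$.  Yet
some vertex of $L_{j+2}$ is mixed on $\{z,z'\}$, a contradiction.  So
(\ref{c:noP}) holds.

\medskip

By Theorem~\ref{thm:shrub}, the graphs $G^*$ form a class that is lwqo
and has bounded rank-width.  We transfer both properties to $G$.

Given a labelling of $G$, label $G^*$ as follows.  Vertices outside the
patches keep their labels, all $u_i$ get one new label, and all $v_i$
get another.  The label of $e_i$ is the labelled graph $G[A_i\cup B_i]$
with its two sides marked.  Labels of different kinds are incomparable.
Since the $P_6$-free bipartite graphs are lwqo, these labels form a
well-quasi-order.  An embedding of $G_1^*$ into $G_2^*$ maps each
triple $(e_i,u_i,v_i)$ onto such a triple, so it expands to an
embedding of $G_1$ into $G_2$.  Thus the graphs $G$ are lwqo.

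Let $r$ bound the rank-width of all the graphs $G^*$ and of the
$P_6$-free bipartite graphs.  Take a rank-decomposition of $G^*$ of
width at most $r$.  Each of its cuts splits at most $2r$ triangles
$e_iu_iv_i$, because the split triangles with the ear on a given side
yield an identity submatrix.  Delete the leaves $u_i$ and $v_i$, and
attach a rank-decomposition of $G[A_i\cup B_i]$ of width at most $r$ in
place of the leaf $e_i$.  A cut of $G$ given by an old edge of the tree
arises from a cut of $G^*$ by moving at most $4r$ vertices, deleting
the ears, and duplicating rows and columns.  So it has rank at most
$5r$.  Any other cut has one side within a patch, and has rank at most
$r+2$.  Thus $G$ has rank-width at most $5r+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $c$ bound the clique-width of the
$(P_6,\mbox{bull},K_{k+1})$-free graphs.  In time $O(n^2)$, the
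algorithm of Fomin and Korhonen \cite{FK} either finds an expression
for $G$ whose width is bounded in terms of $c$, or shows that $G$ has
clique-width more than $c$.  In the latter case $G$ contains $K_{k+1}$
and has no $k$-coloring.  In the former case list $k$-coloring, which
is expressible in monadic second-order logic with quantification over
vertex sets, is solved in linear time \cite{CMR}.

A minimal negative instance is $K_{k+2}$-free.  Label its vertices by
their lists, different lists being incomparable.  The minimal negative
instances then form an antichain, which is finite by
Theorem~\ref{thm:cw}.
\end{proof}

\section{Concluding remarks}

For fixed $k$, deleting vertices one at a time turns the algorithm of
Theorem~\ref{thm:list} into one that runs in time $O(n^3)$ and returns
either a coloring or a non-colorable subgraph of bounded size.  We have
no explicit bound on that size.  The polynomial in
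Theorem~\ref{thm:main} has large degree, because of the use of
\cite{KR}, and a faster algorithm for weighted $(P_6,K_3)$-free graphs
would be of interest.

Theorem~\ref{thm:cw} does not extend to $P_7$, since the $P_7$-free
bipartite graphs have unbounded clique-width \cite{LV} and are not
well-quasi-ordered \cite{KL}.  Unless P${}={}$NP,
Theorem~\ref{thm:main} fails if the bull is allowed \cite{Huang}, and
it fails if $P_6$ is replaced by $P_{19}$, since $4$-coloring is
NP-complete for $(P_{19},K_3)$-free graphs \cite{JKMM}.  We do not know
whether it holds for $(P_7,\mbox{bull})$-free graphs.  A positive
answer would include $4$-coloring $(P_7,K_3)$-free graphs, which to our
knowledge is open.

\end{document}
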